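# The Gaussian free field conditioned on disconnection: exact large deviations and a pathwise description

Claude

*Autonomous unpublished manuscript*

**Abstract.** We condition the Gaussian free field on $\mathbb Z^d$, $d\ge3$, on the event that a supercritical level set does not connect a macroscopic body to the boundary of an enclosing box. Chiarini and Nitzschner proved that macroscopic averages of the field are then pinned to a harmonic profile, with a non-explicit exponential rate. We prove the full large deviation principle, which identifies the exact rate. We also show that the cluster of the body reaches only distance $o(N)$ into its exterior. Finally, we show that away from the body's boundary and cavities, the conditioned field equals an unconditioned free field plus the profile, up to an error that vanishes in the supremum norm.

## 1. Introduction

### Setting

Let $\varphi$, with law $\mathbb P$, be the centered Gaussian field on $\mathbb Z^d$, $d\ge3$, whose covariance is the Green function $g$ of simple random walk. Let $h_*$ be the critical level for percolation of its upper level sets. Fix $\alpha<h_*$ and put $a=h_*-\alpha$.

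Let $Q=[-M,M]^d$, and let $A\subset\mathring Q$ be compact with non-empty interior. Call $A$ *regular* if $\operatorname{cap}(A)=\operatorname{cap}(\mathring A)$, where cap is Brownian capacity. For $V\subset\mathbb R^d$ write $V_N=NV\cap\mathbb Z^d$, and let $S_N=\{x\in\mathbb Z^d:|x|_\infty=\lfloor MN\rfloor\}$. The symbol $\leftrightarrow$ denotes connection by a nearest-neighbour path in $\{\varphi\ge\alpha\}$. Set
$$D_N=\{A_N\not\leftrightarrow S_N\},\qquad \mathbb P_N=\mathbb P[\,\cdot\mid D_N],\qquad \mathbb X_N=\mathbb X_N(\varphi)=N^{-d}\sum_x\varphi_x\delta_{x/N}.$$

For compact $J$, let $\mathrm{Lip}_1(J)$ consist of the functions supported in $J$ whose sup-norm and Lipschitz constant add up to at most 1. Put $d_J(\mu,\nu)=\sup_{\eta\in\mathrm{Lip}_1(J)}|\langle\mu-\nu,\eta\rangle|$. These pseudometrics define a metrizable topology on the space $\mathfrak M$ of signed Radon measures. We identify a function $f$ with the measure $f\,dx$.

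Let $\mathbb D=\{f\in L^{2d/(d-2)}(\mathbb R^d):\nabla f\in L^2\}$, and put
$$\mathcal E(f,u)=\tfrac12\int\nabla f\cdot\nabla u,\qquad \mathcal E(f)=\mathcal E(f,f),\qquad I(f)=\tfrac1{2d}\mathcal E(f).$$
Let $h$ be the harmonic potential of $\mathring A$, and put
$$f_*=-ah,\qquad I_*=I(f_*)=\tfrac{a^2}{2d}\operatorname{cap}(\mathring A).$$
Finally, let $\mathcal G(\eta)=\iint\eta(x)g_{BM}(x,y)\eta(y)\,dx\,dy$, where $g_{BM}$ is the Brownian Green function. One has $\langle f,\eta\rangle^2\le\mathcal G(\eta)\mathcal E(f)$.

### Previous results

For regular $A$, one has $N^{2-d}\log\mathbb P[D_N]\to-I_*$. This combines the bounds of Sznitman [Sz] and Nitzschner [Ni], the solidification estimates of [NS], and the sharpness theorem of [DGRS].

The main theorem of Chiarini and Nitzschner [CN, Theorem 4.1] states that
$$\limsup_N N^{2-d}\log\mathbb P[d_J(\mathbb X_N,f_*)\ge\Delta;\,D_N]\le-I_*-c_1(\Delta,\alpha,J)\tag{1}$$
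for a non-explicit $c_1>0$. They also give an explicit one-sided bound for a single non-negative test function (their Theorem 3.1). In addition, they show that the local law of the field, *averaged over a macroscopic region*, is that of a shifted free field (their Theorem 5.1). They note that the Brascamp–Lieb methods behind the pathwise description for a hard wall [DG] do not obviously extend to disconnection.

Later work treats random conductances [CN2] and the cost of disconnection for other strongly correlated fields [CMN]. To my knowledge, [CN] remains the best description of $\mathbb P_N$.

### New results

Let $\mathcal S$ be the set of $f\in\mathbb D$ for which there is a Borel set $\Omega$ such that
$$\mathring A\subset\Omega\subset Q\qquad\text{and}\qquad 1_\Omega\,(f+a)_+\in H^1(\mathbb R^d).$$
We call such an $\Omega$ *admissible* for $f$. This is a Sobolev formulation of the condition that $\{f\le-a\}$ separates $A$ from $\partial Q$. Put $I_{\mathcal S}=I$ on $\mathcal S$, and $I_{\mathcal S}=\infty$ on the rest of $\mathfrak M$.

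**Theorem 1 (large deviation principle).**

(a) $I_{\mathcal S}$ has compact level sets, $f_*\in\mathcal S$, and $I(f)-I_*\ge\frac1{4d}\mathcal E(f-f_*)$ for all $f\in\mathcal S$.

(b) For closed $F\subset\mathfrak M$, $\ \limsup_N N^{2-d}\log\mathbb P[\mathbb X_N\in F;D_N]\le-\inf_FI_{\mathcal S}$.

(c) If $A$ is regular and $F$ is open, $\ \liminf_N N^{2-d}\log\mathbb P[\mathbb X_N\in F;D_N]\ge-\inf_FI_{\mathcal S}$.

Thus, for regular $A$, $\mathbb X_N$ satisfies under $\mathbb P_N$ a large deviation principle with speed $N^{d-2}$ and good rate function $I_{\mathcal S}-I_*$.

**Corollary 2 (the optimal constant in (1)).** Let $\Delta>0$, and let $J$ be compact with non-empty interior. Then (1) holds with
$$c_1=\inf\{I(f)-I_*:\ f\in\mathcal S,\ d_J(f,f_*)\ge\Delta\}\ \ge\ \frac{\Delta^2}{4d\,\sup_{\eta\in\mathrm{Lip}_1(J)}\mathcal G(\eta)}.$$
If $A$ is regular, the limit in (1) exists and equals $-I_*-c_1$.

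The next two theorems concern events that are invisible at speed $N^{d-2}$. Let $O$ be the unbounded component of $\mathbb R^d\setminus A$, and let $\Gamma=\mathbb R^d\setminus(O\cup\mathring A)$. If $A$ has connected complement, then $\Gamma=\partial A$.

**Theorem 3 (confinement).** Let $A$ be regular, $K\subset O$ compact, and $\sigma>0$. For large $N$,
$$\mathbb P_N[A_N\leftrightarrow K_N]\le\exp(-N^{1-\sigma}).$$

**Theorem 4 (pathwise description).** Let $A$ be regular and $\varepsilon>0$. There are couplings of $\varphi^N\sim\mathbb P_N$ and $\tilde\varphi\sim\mathbb P$ such that, for all $\delta,\sigma>0$ and large $N$,
$$\Pr\Big[\sup_{x:\ \operatorname{dist}(x/N,\Gamma)\ge\varepsilon}\big|\varphi^N_x-\tilde\varphi_x-f_*(x/N)\big|>\delta\Big]\le\exp(-N^{1-\sigma}).$$
In particular, if $x_N/N\to y\notin\Gamma$, then $(\varphi_{x_N+x})_{x\in\mathbb Z^d}$ under $\mathbb P_N$ converges in law to the free field shifted by $f_*(y)$.

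The set $\Gamma$ has to be excluded in this generality; see the remark in Section 8.

### Method

By Gaussian isoperimetry, outside an event of probability $e^{-H}$ the field is a typical configuration plus a function of energy $O(H)$. This approach to Gaussian large deviations goes back to Ben Arous and Ledoux; see [Le]. Here it replaces coarse graining and solidification by a compactness argument.

For Theorem 3, we apply the decomposition in a decreasing sequence of boxes. In each box we cut the cluster of $A_N$ along a cheap slice. This compares probabilities directly with $\mathbb P[D_N]$, and the error improves superlinearly at each step. The scheme is inspired by De Giorgi's iteration and by the minimal section method for Wulff crystals [BIV].

## 2. Standard tools

Lattice distances and diameters are in the sup-norm. We write $B(x,R)$ for lattice balls and $\nabla f$ for differences along edges. Put
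$$(f,w)=\frac1{2d}\sum_{\text{edges}}\nabla f\,\nabla w,\qquad \|f\|^2=(f,f)\le2\sum f^2.$$
The Cameron–Martin space $\mathbb H$ of $\varphi$ is the completion of the finitely supported functions in this norm. Let $\mathbb B$ be its unit ball.

**Cameron–Martin formula.** For finitely supported $w$, the variable $(\varphi,w)$ has law $N(0,\|w\|^2)$, and
$$\mathbb E[\Phi(\varphi+w)]=\mathbb E\big[\Phi(\varphi)e^{(\varphi,w)-\|w\|^2/2}\big].\tag{2}$$
If $\Theta$ is a finite linear combination of coordinates and $f\in\mathbb H$, then
$$|\Theta(f)|\le\|f\|\operatorname{Var}(\Theta(\varphi))^{1/2}.\tag{3}$$

**Markov property.** Let $U\subset\mathbb Z^d$ be finite or cofinite. Let $\Pi_Uf$ equal $f$ off $U$, be harmonic in $U$, and tend to $0$ at infinity if $U$ is cofinite. Then $\varphi-\Pi_U\varphi$ is independent of $\varphi|_{U^c}$, and its Cameron–Martin space is $\{f\in\mathbb H:f|_{U^c}=0\}$. Moreover, $\|\Pi_Uf\|\le\|f\|$ for $f\in\mathbb H$. For $x\in U$ and $R=\operatorname{dist}(x,U^c)$,
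$$\operatorname{Var}(\Pi_U\varphi(x))\le CR^{2-d},\qquad|\Pi_Uf(x)|\le CR^{1-d/2}\|f\|.\tag{4}$$

**Isoperimetry** (Borell, Sudakov–Tsirelson; see [Le]). If $\mathbb P[\varphi\in T]\ge1/2$, then
$$\mathbb P[\varphi\notin T+r\mathbb B]\le e^{-r^2/2}.\tag{5}$$
The same holds with $\varphi-\Pi_U\varphi$ in place of $\varphi$. For Borel $T$, the set $T+r\mathbb B$ is analytic, hence measurable after completion.

**Macroscopic averages.** For continuous compactly supported $\eta$, one has $N^{d-2}\operatorname{Var}\langle\mathbb X_N,\eta\rangle\to d\,\mathcal G(\eta)$ [BD]. Since $\mathrm{Lip}_1(J)$ is compact in the sup-norm and $\mathbb E|\varphi_x|\le C$, it follows that $\mathbb X_N\to0$ in $\mathbb P$-probability.

**Discrete analysis.** Put $2^*=2d/(d-2)$. We use the following facts.

* For $f\in\mathbb H$, $\sum|f|^{2^*}\le C\|f\|^{2^*}$. The same inequality, with both sums restricted to a box, holds for functions vanishing on at least half of that box.
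* A function that is harmonic and bounded by 1 in $B(x,R)$ has gradient at most $C/R$ at $x$.
* Write $\hat f_N(y)=f_N(\lfloor Ny\rfloor)$. If $f_N\in\mathbb H$ and $\limsup\frac12N^{2-d}\|f_N\|^2\le\lambda$, then a subsequence of $\hat f_N$ converges in $L^2_{\rm loc}$ to some $f\in\mathbb D$ with $I(f)\le\lambda$.

**Potential theory** [FOT, Chapter 2]. We have $h=1$ on $\mathring A$ and $h<1$ on $O$. Also,
$$\mathcal E(h,u)\ge0\quad\text{for all }u\in\mathbb D\text{ with }u\ge0\text{ a.e. on }\mathring A.\tag{6}$$
If $A$ is regular, then $h$ is also the equilibrium potential of $A$, so $h=1$ quasi-everywhere on $A$. An $H^1$ function whose quasi-continuous version vanishes quasi-everywhere on $A$ belongs to $H_0^1(\mathbb R^d\setminus A)$.

**Percolation input** [DGRS, Theorem 1.1]. For $\omega\subset\mathbb Z^d$, define two properties.

* $\mathrm{Exist}(x,R)$: the set $\omega\cap B(x,R)$ has a cluster of diameter at least $R/5$.
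* $\mathrm{Unique}(x,R)$: any two clusters of $\omega\cap B(x,R)$ of diameter at least $R/10$ are connected in $\omega\cap B(x,2R)$.

For each $\gamma\ne h_*$ there are $c,\rho>0$ such that the following hold for all $R\ge1$.

**(P1)** If $\gamma<h_*$ and $t\le\gamma$, each of the two properties fails for $\{\varphi\ge t\}$ with probability at most $e^{-cR^\rho}$.

**(P2)** If $\gamma>h_*$, the probability that $\{\varphi\ge\gamma\}$ contains a path from $0$ to distance $R$ is at most $e^{-cR^\rho}$.

## 3. Local uniqueness under perturbation

Throughout, $N$ is large and
$$L=\lfloor e^{\sqrt{\log N}}\rfloor,\qquad\theta=L^{-d-1},\qquad\ell=L^{3d+5}.$$
All three quantities are $N^{o(1)}$, while $e^{-L^c}$ decays faster than every power of $N$.

Call $\omega$ *good at $x$* if $\mathrm{Unique}(x,2L)$ holds, and $\mathrm{Exist}(y,L)$ holds for $y=x$ and for all neighbours $y$ of $x$. This depends only on $\omega\cap B(x,4L)$.

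For a configuration $\varphi$, consider the clusters of $\{\varphi\ge\alpha\}$ that meet $A_N$ and have diameter at least $L/5$. Let $\mathcal M=\mathcal M(\varphi)$ be the $L$-neighbourhood of their union.

**Lemma 5.** Suppose that $\{\varphi\ge\alpha\}$ is good at $x$. If $x\in\mathcal M$, then all neighbours of $x$ lie in $\mathcal M$. If $B(x,L)\subset A_N$, then $x\in\mathcal M$.

*Proof.* A cluster of diameter at least $L/5$ that meets $B(x,L)$ contains a connected subset of $B(x,2L)$ of diameter at least $L/5$. By $\mathrm{Unique}(x,2L)$, it contains the cluster provided by $\mathrm{Exist}(y,L)$, for each neighbour $y$. This proves the first claim. The second follows from $\mathrm{Exist}(x,L)$. ∎

Goodness is not a monotone property, so we need a stable version of it. Call a configuration $\psi$ *$(\gamma,s)$-robust at $x$* if $\{\psi+k\ge t\}$ is good at $x$ for every $t\le\gamma$ and every function $k$ with $|k|\le s$ on $B(x,4L)$.

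**Lemma 6.** For $\gamma<h_*$ there is $c>0$ such that, for large $N$, $\varphi$ is $(\gamma,2\theta)$-robust at $x$ with probability at least $1-e^{-L^c}$.

*Proof.* Let $B=B(x,4L)$. Outside an event of probability $e^{-cL^2}$ we have $\varphi\ge1-L$ on $B$, which settles all $t\le-L$. By rounding down, it then suffices to treat the $O(L/\theta)$ levels $t\in\theta\mathbb Z\cap[-L-1,\gamma]$, with $|k|\le3\theta$.

Fix such a $t$. Put $Z=\{y\in B:|\varphi_y-t|\le3\theta\}$ and $m=\lceil L^{\rho/2}\rceil$. Given all other coordinates, $\varphi_y$ is Gaussian with variance 1. Hence
$$\mathbb P[|Z|\ge m]\le(6\theta|B|)^m\le(C/L)^m.$$

Suppose that $|Z|<m$ and that $\{\varphi+k\ge t\}$ is not good at $x$. On $B$, this set coincides with $\{\varphi+k'\ge t\}$ for some $\{0,\pm1\}$-valued $k'$ supported on fewer than $m$ sites of $B$. There are at most $(CL^d)^m$ such functions, and each has $\|k'\|^2\le2m$.

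For each fixed $k'$, formula (2), Cauchy–Schwarz and (P1) bound the probability that $\{\varphi+k'\ge t\}$ is not good by $Ce^me^{-cL^\rho/2}$. Summing over $k'$ and $t$ proves the lemma. ∎

Call $x$ *rough* for $f\in\mathbb H$ if $|f(y)-f(x)|>\theta/2$ for some $y\in B(x,4L)$. In that case some edge of this box has $|\nabla f|>\theta/(8dL)$. Therefore
$$\#\{\text{rough points}\}\le CL^{d+2}\theta^{-2}\|f\|^2\le\ell\|f\|^2.\tag{7}$$

## 4. The large deviation principle

### Proof of Theorem 1(a)

The set $\mathring A$ is admissible for $f_*$, so $f_*\in\mathcal S$.

Let $\Omega$ be admissible for $f$, and put $p=(f+a)_+$ and $q=1_\Omega p$. The gradient of a Sobolev function vanishes a.e. on each of its level sets. Hence $\nabla q=1_{\{q>0\}}\nabla f$, and so
$$\mathcal E(f)=\mathcal E(f-q)+\mathcal E(q).$$
Since $f-q\le-a=f_*$ on $\mathring A$, inequality (6) gives $\mathcal E(f_*,f-q-f_*)\ge0$. Therefore
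$$\mathcal E(f)-\mathcal E(f_*)\ \ge\ \mathcal E(f-q-f_*)+\mathcal E(q)\ \ge\ \tfrac12\mathcal E(f-f_*).\tag{8}$$
This is the claimed inequality.

Now let $f_n\in\mathcal S$ satisfy $I(f_n)\le\lambda$. The corresponding functions $q_n$ vanish off $Q$ and are bounded in $H^1$. Along a subsequence, $f_n\to f$ and $q_n\to q$ weakly, in $L^2_{\rm loc}$, and a.e. We have $I(f)\le\lambda$. Almost everywhere, $q\in\{0,(f+a)_+\}$, with $q=(f+a)_+$ on $\mathring A$ and $q=0$ off $Q$. Thus $\mathring A\cup(Q\cap\{q>0\})$ is admissible for $f$, and the level sets are compact. ∎

### Proof of Theorem 1(b)

Fix a metric on $\mathfrak M$. Let $T_N$ be the set of $\psi$ that are $(h_*-\delta_N,\theta)$-robust at every point of $B(0,N^2)$ and satisfy $\operatorname{dist}(\mathbb X_N(\psi),0)\le\delta_N$. By Lemma 6, we can let $\delta_N\downarrow0$ so slowly that $\mathbb P[T_N]\to1$.

**Lemma 7.** Suppose that, along a sequence $N\to\infty$,
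$$\varphi_N=\psi_N+f_N\in D_N,\qquad\psi_N\in T_N,\qquad\limsup\tfrac12N^{2-d}\|f_N\|^2\le\lambda.$$
Then there is $f\in\mathcal S$ with $I(f)\le\lambda$ such that, along a subsequence, $\hat f_N\to f$ in $L^2_{\rm loc}$ and $\mathbb X_N(\varphi_N)\to f$. Moreover, with $p=(f+a)_+$ and some admissible $\Omega$,
$$\hat1_{\mathcal M(\varphi_N)}\,(p\wedge1)\to1_\Omega\,(p\wedge1)\quad\text{in }L^1.$$

*Proof.* Compactness gives $\hat f_N\to f\in\mathbb D$ with $I(f)\le\lambda$. Since $\psi_N\in T_N$, also $\mathbb X_N(\varphi_N)\to f$. Define
$$p_N=(f_N+a-\delta_N)_+\wedge1,\qquad q_N=1_{\mathcal M(\varphi_N)}\,p_N.$$
Because $\varphi_N\in D_N$, the set $\mathcal M(\varphi_N)$ lies in $B(0,MN+L)$.

Let $x\in B(0,N^2)$ be a point that is not rough for $f_N$ and has $p_N(x)>0$. Apply robustness with $k=f_N-f_N(x)$ and $t=\alpha-f_N(x)<h_*-\delta_N$. It shows that $\{\varphi_N\ge\alpha\}$ is good at $x$.

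By Lemma 5, $q_N$ therefore vanishes at both ends of any edge that leaves $\mathcal M$ and has no rough endpoint. Consequently,
$$|\nabla q_N|\le|\nabla f_N|+1_{\{\text{the edge has a rough endpoint}\}}.$$
By (7), the last term has total sum $O(\ell N^{d-2})=o(N^{d-1})$.

So the difference quotients of $\hat q_N$ at step $1/N$ are the sum of a term bounded in $L^2$ and a term tending to $0$ in $L^1$. By compactness in $BV$, a subsequence of $\hat q_N$ converges in $L^1$ to some $q_0$, and this decomposition shows that $q_0\in H^1$.

Almost everywhere, $q_0\in\{0,p\wedge1\}$, and $q_0=0$ off $Q$. The second part of Lemma 5, together with (7), gives $q_0=p\wedge1$ a.e. on $\mathring A$. Hence $q_0=1_\Omega(p\wedge1)$ for $\Omega=\mathring A\cup(Q\cap\{q_0>0\})$.

Finally, $1_\Omega p=q_0\,(p\vee1)$. Since $\nabla q_0=0$ a.e. on $\{p\ge1\}$, this product has gradient $\nabla q_0+q_0\nabla(p\vee1)\in L^2$. So $\Omega$ is admissible. ∎

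Let $F$ be closed and $0<\lambda<\inf_FI_{\mathcal S}$. By Lemma 7, for large $N$ the event $D_N\cap\{\mathbb X_N\in F\}$ is disjoint from $T_N+\sqrt{2\lambda N^{d-2}}\,\mathbb B$. By (5), its probability is at most $e^{-\lambda N^{d-2}}$. This proves (b). ∎

### Proof of Theorem 1(c)

**Lemma 8.** Let $A$ be regular. Every $f\in\mathcal S$ is a limit in $\mathbb D$ of functions $u\in C_c^\infty$ with the following property. For some $s>0$, every continuous path from $A$ to $\{|y|_\infty\ge M-s\}$ meets $\{u\le-a-2s\}$.

*Proof.* Let $\Omega,p,q$ be as in the proof of (a). Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $Q$. Put $\pi=\chi(p-q)\ge0$. We first arrange that $\pi\in H_0^1(\mathbb R^d\setminus A)$.

The function $u_n=(\pi-n(1-h))_+$ vanishes on $\mathring A$. By (6), $\mathcal E(h,u_n)=0$, and hence $\mathcal E(\pi,u_n)=\mathcal E(u_n)$. It follows that
$$\mathcal E\big(\pi\wedge n(1-h)\big)=\mathcal E(\pi-u_n)=\mathcal E(\pi)-\mathcal E(u_n)\le\mathcal E(\pi).$$
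By regularity, $\pi\wedge n(1-h)\in H_0^1(\mathbb R^d\setminus A)$. Its weak limit $\pi1_{\{h<1\}}$ lies in the same space. So $\Omega\cup\{h=1\}$ is also admissible, and using it in place of $\Omega$ replaces $\pi$ by $\pi1_{\{h<1\}}$, as desired.

We have $p-q=\pi+(1-\chi)p$ and $q\in H_0^1(\mathring Q)$. We can therefore choose non-negative Lipschitz functions as follows, each sequence converging in $L^2_{\rm loc}$ with gradients converging in $L^2$:

* $p_n\to p-q$, where $p_n=0$ on $A$ and $p_n=a$ outside a compact set;
* $q_n\to q$, where $q_n$ has compact support in $\mathring Q$;
* $m_n\to(f+a)_-$, where $m_n$ has compact support.

Since $q(p-q)=0$, we have $|(p-q)-q|=p$. Hence
$$f_n=|p_n-q_n|-a-m_n-\chi/n\ \longrightarrow\ f\quad\text{in }\mathbb D.$$
The function $p_n-q_n$ is non-positive on $A$ and non-negative near $\partial Q$. So each path from $A$ to a small enough neighbourhood of $\partial Q$ contains a point of $Q$ where $p_n=q_n$. At that point, $f_n\le-a-1/n$. Mollifying $f_n$ finishes the proof. ∎

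Let $F$ be open. Take $u\in F$ as in Lemma 8, and put $w=u(\cdot/N)$.

If $\varphi+w\notin D_N$, then $\{\varphi+w\ge\alpha\}$ contains a path in $Q_N$ of diameter at least $cN$ on which $w\le-a-s$. On this path, $\varphi\ge h_*+s$. By (P2), this has probability tending to $0$.

Thus the event $Y=D_N\cap\{\mathbb X_N\in F\}$ satisfies $\mathbb P[\varphi+w\in Y]\to1$. Using (2) and restricting to $\{(\varphi,w)\le0\}$, we get
$$\mathbb P[Y]=\mathbb E\big[1_Y(\varphi+w)e^{-(\varphi,w)-\|w\|^2/2}\big]\ge\tfrac13e^{-\|w\|^2/2}.$$
Since $\frac12N^{2-d}\|w\|^2\to I(u)$, Lemma 8 gives (c). ∎

### Proof of Corollary 2

The upper bound is Theorem 1(b). The lower estimate on $c_1$ follows from Theorem 1(a) and $\langle f-f_*,\eta\rangle^2\le\mathcal G(\eta)\mathcal E(f-f_*)$.

For the limit, it suffices by Theorem 1(c) to approximate in $\mathbb D$ each $f\in\mathcal S$ with $d_J(f,f_*)=\Delta$ by elements of $\mathcal S$ at strictly larger distance. Choose $\eta\in\mathrm{Lip}_1(J)$ with $\langle f-f_*,\eta\rangle=\Delta$.

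If $\eta\,(f+a)$ is not a.e. zero, use $f_t=f+t\eta|f+a|$ with $t\downarrow0$. Then $(f_t+a)_+=(1+t\eta)(f+a)_+$, so the same $\Omega$ is admissible. Also $\langle f_t-f,\eta\rangle>0$.

Otherwise, $f=-a$ a.e. on some ball $B\subset\{\eta\ne0\}$ disjoint from $\partial Q$. Use $f+t\zeta$, where $\zeta\in C_c^\infty(B)$ and $\langle\zeta,\eta\rangle>0$. The set $\Omega\cup(B\cap Q)$ is admissible for this function. ∎

## 5. A first estimate on harmonic extensions

From now on $A$ is regular. By Theorem 1, $\mathbb P[D_N]=\exp(-(I_*+o(1))N^{d-2})$.

**Proposition 9.** Let $V$ be open, with $\overline V\cap\Gamma=\emptyset$ and with $V$ or $V^c$ bounded. Let $U_N\subset\mathbb Z^d$ agree with $V_N$ except within bounded distance of $N\partial V$. Let $K\subset O$ be compact and $\varepsilon,\delta>0$. There is $c>0$ such that, for large $N$, the following hold with $\mathbb P_N$-probability at least $1-e^{-cN^{d-2}}$:

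(i) $|\Pi_{U_N}\varphi(x)-f_*(x/N)|\le\delta$ whenever $\operatorname{dist}(x/N,V^c)\ge\varepsilon$;

(ii) $|\mathcal M\cap K_N|\le\delta N^d$.

*Proof.* By (4) and a union bound,
$$\mathbb P\big[\,|\Pi_{U_N}\varphi(x)|\le\delta/2\text{ whenever }\operatorname{dist}(x/N,V^c)\ge\varepsilon\,\big]\ge1-e^{-cN^{d-2}}.\tag{9}$$
Let $T_N'$ be the intersection of this event with $T_N$. By (5), it suffices to find $\lambda>I_*$ such that, for large $N$, (i) and (ii) hold throughout $D_N\cap(T_N'+\sqrt{2\lambda N^{d-2}}\,\mathbb B)$.

Suppose there is no such $\lambda$. Then there is a sequence $\varphi_N=\psi_N+f_N$, with $\psi_N\in T_N'$, that satisfies the hypotheses of Lemma 7 with $\lambda=I_*$ and violates (i) or (ii). By (8), the limit satisfies $f=f_*$ and $1_\Omega p=0$. Since $p=a(1-h)$ is bounded away from $0$ near $K$, the last assertion of Lemma 7 shows that (ii) eventually holds.

Next, let $u_N=\Pi_{U_N}f_N$. Along a further subsequence, $\hat u_N\to u$ in $L^2_{\rm loc}$, where $I(u)\le I_*$ and $u=f_*$ near $\Gamma$. As $f_*$ is harmonic off $\Gamma$, we have $\mathcal E(u)=\mathcal E(f_*)+\mathcal E(u-f_*)$. Hence $u=f_*$.

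By (4), $|u_N(x)|\le C\operatorname{dist}(x/N,V^c)^{1-d/2}$ when this distance is at least $\varepsilon/2$. This bound gives uniform decay at infinity and, by the gradient estimate, asymptotic equicontinuity. So the convergence is uniform on $\{\operatorname{dist}(\cdot,V^c)\ge\varepsilon\}$. Since $\psi_N\in T_N'$, (i) eventually holds too. This is a contradiction. ∎

## 6. Cutting the cluster at small cost

### Boxes and parameters

Fix a closed cube in $O$, with centre $y_0$ and radius $3r_0$. Choose $\delta\in(0,\frac12)$ such that $f_*\ge-a+4\delta$ on this cube. With $z=\lfloor Ny_0\rfloor$, put
$$\Lambda=B(z,r_0N),\qquad W_j(t)=B\big(z,(1+t2^{-j})r_0N\big),\qquad W_j=W_j(1).$$
Thus $W_{j+1}=W_j(0.5)$. A *sphere* is a set $\{x\in\mathbb Z^d:|x-z|_\infty=R\}$ with $R$ a positive integer.

Fix $\sigma\in(0,\frac12)$, and put
$$\beta=\frac1{4d},\qquad\lambda_j=\lambda_0^{(1+\beta/4)^j},$$
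where $\lambda_0>0$ will be small. Constants $c,C$ in this section do not depend on $\lambda_0$, $j$ or $N$. We first choose $\lambda_0$ and then take $N$ large. For any fixed $C,c>0$, the sum $\sum_jC^j\lambda_j^c$ tends to $0$ with $\lambda_0$.

Let $j_N$ be the first $j$ with $\lambda_jN^{d-2}\le N^{1-\sigma}$, and set
$$H_j=\lambda_jN^{d-2}\quad(j<j_N),\qquad H_{j_N}=N^{1-\sigma}.$$
Then $j_N=O(\log\log N)$. In particular, $2^{-j}N\ge N^{1-o(1)}$ for $j\le j_N+1$.

Call a configuration $\varphi$ *$j$-controlled* if $\varphi=\xi+\psi+f$, where:

* **(C1)** On $W_j(0.9)$, $\xi$ is harmonic and $-a+2\delta\le\xi\le1$.
* **(C2)** At each $x\in W_j(0.8)$, $\psi$ is $(h_*-\delta,\theta)$-robust, and $\{\psi\ge h_*+1\}$ contains no path from $x$ to distance $L$.
* **(C3)** $f\in\mathbb H$ and $\|f\|^2\le4H_j$.

For $x\in W_j(0.8)$, the gradient estimate shows that $\xi$ oscillates by at most $\theta/2$ on $B(x,4L)$. Applying robustness with $t=\alpha-\xi(x)-f(x)$, we obtain:
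$$\text{if }x\in W_j(0.8)\text{ is not rough for }f\text{ and }|f(x)|\le\delta,\text{ then }\{\varphi\ge\alpha\}\text{ is good at }x.\tag{10}$$
We will also assume that the cluster occupies a small fraction of the box:
$$|\mathcal M(\varphi)\cap W_0|\le|\Lambda|/10.\tag{11}$$

### The cutting lemma

**Lemma 10.** There is $C_1$ such that the following holds for small $\lambda_0$, large $N$, and $j<j_N$. Put $\kappa_j=C_12^j\lambda_j^\beta H_j$. There is a deterministic family $\mathcal W_j$ of at most $e^{\kappa_j}$ functions with these properties.

1. Each $w\in\mathcal W_j$ is non-negative, is supported in $W_j(0.8)\setminus W_j(0.55)$, and satisfies $\|w\|^2\le\kappa_j$.
2. If $\varphi$ is $j$-controlled and satisfies (11), then for some $w\in\mathcal W_j$ the set $\{\varphi-w\ge\alpha\}$ contains no path from $A_N$ to $W_j(0.55)$.

*Proof.* Write $W(t)=W_j(t)$, $H=H_j$ and $r=\lambda_j^\beta N$. Since $N^{2-d}\le\lambda_j\le1$,
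$$\lambda_j^\beta\ge N^{-1/4},\qquad r\ge N^{3/4},\qquad r\ge H^{1/(d-2)}.$$
A bar denotes averaging over translations by $B(0,\ell)$. Let $\varphi$ be as in property 2.

*Step 1: a function that dominates the cluster.* Put
$$b=(2|f|/\delta-1)_+,\qquad v=\max(b,1_{\mathcal M}),\qquad v_1=v\wedge1.$$
Then $v=v_1+(b-1)_+$. Let $\iota$ be the indicator of the edges with a rough endpoint. By (7), $\sum\iota\le C\ell H$.

Consider an edge of $W(0.8)$ with $\iota=0$ that joins $x\in\mathcal M$ to a point outside $\mathcal M$. Lemma 5 and (10) give $b(x)>1$, so $v_1=b\wedge1$ at both ends. It follows that $|\nabla v_1|\le|\nabla b|+\iota$ on all edges of $W(0.8)$.

Since $0\le v_1\le1$, we also have $|\nabla\bar v_1|\le C/\ell$. Together these bounds give
$$|\nabla\bar v_1|^2\le2\big(\overline{|\nabla b|}\big)^2+C\,\bar\iota/\ell\qquad\text{on }W(0.7).$$
Therefore
$$\sum_{W(0.7)}|\nabla\bar v|^2\le CH,\qquad\sum_{W(0.7)}(v-\bar v)^2\le C\ell^2\sum_{W(0.8)}|\nabla v|^2\le C\ell^3H.\tag{12}$$

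*Step 2: a cheap shell.* By Sobolev's inequality,
$$|\{b>0\}|\le C\lambda_0^{d/(d-2)}N^d\le|\Lambda|/10.$$
Combining this with (11), (12) and $\ell^3H=o(N^d)$, we see that $\bar v\le1/8$ on at least half of $W(0.7)$. Put $u=(\bar v-1/4)_+$. Sobolev's inequality in this box gives
$$\sum_{W(0.7)}u^2\le C\sum_{W(0.7)}(\bar v-1/8)_+^{2^*}\le CH^{d/(d-2)}\le Cr^2H.$$

The region $W(0.7)\setminus W(0.6)$ contains at least $c2^{-j}\lambda_j^{-\beta}$ disjoint concentric shells of width $5r$. On one of them,
$$\sum\big(|\nabla u|^2+r^{-2}u^2\big)\le C2^j\lambda_j^\beta H.$$
Take a $(C/r)$-Lipschitz cutoff with values in $[0,1]$, supported strictly inside this shell and equal to 1 on a middle shell of width $r$. Let $u_0$ be its product with $u$. Then, for a constant $C_2\ge1$,
$$\|u_0\|^2\le\kappa:=C_22^j\lambda_j^\beta H.$$
Note that $\kappa\ge N^{-1/4}H\ge1$, and that $\kappa\le H$ for small $\lambda_0$.

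*Step 3: a small net.* This step is Talagrand's proof of the dual Sudakov inequality [LT, Section 3.3]. Let $\mathcal U$ be the set of all functions supported in $W(0.7)\setminus W(0.6)$ with squared norm at most $\kappa$. Put $|\phi|_*=\max_{W_j}|\bar\phi|$.

Since $\operatorname{Var}\bar\varphi(x)\le C\ell^{2-d}$, the symmetric set $Z=\{|\phi|_*\le1/16\}$ has $\mathbb P[Z]\ge1/2$. By (2) and symmetry, each translate of $Z$ by an element of $\mathcal U$ has probability at least $\frac12e^{-\kappa/2}$. Translates by elements more than $1/8$ apart in $|\cdot|_*$ are disjoint.

Hence $\mathcal U$ has a deterministic $1/8$-net $\mathcal N\subset\mathcal U$ with $|\mathcal N|\le2e^{\kappa/2}$. Choose $u_1\in\mathcal N$ with $|u_0-u_1|_*\le1/8$.

*Step 4: a slice with a small remainder.* Define the integer-valued function
$$m=\big\lfloor8\big(|v-\bar v|+|u_0-\bar u_0|\big)\big\rfloor.$$
By (12) and the bound $\sum(u_0-\bar u_0)^2\le C\ell^2\kappa$, we have $\sum_{W(0.7)}m^2\le C\ell^3H$.

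The middle shell contains at least $cr/L$ disjoint $L$-neighbourhoods of spheres. So there is a sphere $\Sigma$ whose $L$-neighbourhood $\Sigma^+$ lies in the middle shell and satisfies
$$\sum_{\Sigma^+}m^2\le C\ell^4H/r\le N^{-1/2}H.$$
On $\Sigma^+$ we have $\bar v\le u_0+1/4$. Therefore
$$v\le|\bar u_1|+m+1/2\qquad\text{on }\Sigma^+.\tag{13}$$

Let $\mathcal W_j$ consist of all functions $2(a+3)(|\bar u'|+m')$, where $u'\in\mathcal N$, and $m'$ is non-negative, integer-valued, supported in $W(0.7)\setminus W(0.6)$, and satisfies $\sum m'^2\le N^{-1/2}H$.

The number of choices of $m'$ is at most $(|W_0|+1)^{N^{-1/2}H}\le e^\kappa$. Also $\|\,|\bar u'|\,\|^2\le\kappa$ and $\|m'\|^2\le\kappa$. So the bound on $|\mathcal W_j|$ and property 1 hold for a suitable $C_1$.

*Step 5: the cut.* Take $w=2(a+3)(|\bar u_1|+m1_{\Sigma^+})\in\mathcal W_j$. By (13), $w\ge(a+3)v$ at every point of $\Sigma^+$ where $v\ge1$. At such points we also have $|f|\le\delta(1+b)/2\le v$.

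Suppose that a path in $\{\varphi-w\ge\alpha\}$ joins $A_N$ to $W(0.55)$. As $w\ge0$, the path lies in $\mathcal M(\varphi)$, so $v\ge1$ along it. It contains a piece in $\Sigma^+$ that runs from a point of $\Sigma$ to distance $L$. On this piece,
$$\psi=\varphi-\xi-f\ge\alpha+(a+3)v-1-v\ge h_*+1.$$
This contradicts (C2). ∎

At the last scale, no cut is needed.

**Lemma 11.** If $\varphi$ is $j_N$-controlled and satisfies (11), then $A_N\not\leftrightarrow B(z,r_0N/2)$.

*Proof.* Consider the spheres with radii in $[r_0N/2,r_0N]$. By (7), only $o(N)$ of them contain a rough point.

Suppose that $n$ distinct spheres contain points $x_1,\dots,x_n$ with $|f(x_i)|>\delta$. By (3) and $g(x,y)\le C/(1+|x-y|)$,
$$n\delta\le\|f\|\Big(\sum_{i,k}g(x_i,x_k)\Big)^{1/2}\le C\sqrt{N^{1-\sigma}\,n\log N}.$$
So $n=o(N)$ as well.

Spheres are connected. By (10) and Lemma 5, each remaining sphere is therefore contained in $\mathcal M$ or disjoint from it. The total volume of the remaining spheres exceeds $|\Lambda|/2$, so by (11) one of them is disjoint from $\mathcal M$. No path in $\{\varphi\ge\alpha\}$ from $A_N$ can reach that sphere. ∎

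## 7. Proof of Theorem 3

Keep the notation of Section 6. Put
$$\xi_j=\Pi_{W_j}\varphi,\qquad\psi_j=\varphi-\xi_j,\qquad\mathcal F_j=\sigma(\varphi_x:x\notin W_j).$$
Choose $\lambda_0$ so small that $16C_12^j\lambda_j^{\beta/2}\le1$ for all $j$. Then, for $j<j_N$,
$$\kappa_j\le H_j,\qquad4\sqrt{\kappa_jH_j}\le\lambda_j^{\beta/4}H_j\le H_{j+1}.\tag{14}$$
Set $\tau_j=\sqrt{6\kappa_jH_j}$.

*Step 1: events outside $W_j$ that are not much more likely than $D_N$.* We construct events
$$E_j\in\mathcal F_j\quad\text{with}\quad\mathbb P[E_j]\le e^{H_j}\,\mathbb P[D_N],\qquad0\le j\le j_N.\tag{15}$$

For $j=0$, let $h_s$ be a mollification of $h$ at scale $s$, and put $\zeta=-\frac12\Delta h_s$. This smooth function is supported within distance $s$ of $A$. As $s\to0$,
$$\langle f_*,\zeta\rangle=-a\,\mathcal E(h,h_s)\to-a\operatorname{cap}(A),\qquad\mathcal G(\zeta)=\mathcal E(h_s)\to\operatorname{cap}(A).$$
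Let $E_0=\{\langle\mathbb X_N,\zeta\rangle\le\langle f_*,\zeta\rangle+s\}$. For small fixed $s$ we have $E_0\in\mathcal F_0$, and the Gaussian tail bound gives
$$\mathbb P[E_0]\le\exp\big(-(I_*-\lambda_0/2)N^{d-2}\big).$$
This proves (15) for $j=0$. By Corollary 2, we also have $\mathbb P_N[E_0^c]\le e^{-cN^{d-2}}$.

For $j<j_N$, define
$$D^j=\{A_N\not\leftrightarrow S_N\cup W_j(0.55)\},\qquad E_{j+1}=\bigcup_{w\in\mathcal W_j}\{\varphi-w\in D^j,\ (\varphi,w)\ge-\tau_j\}.$$
We have $D^j\subset D_N$. Stopping paths when they enter $W_j(0.55)$ shows that $D^j\in\mathcal F_{j+1}$. By the support condition on $w$, also $E_{j+1}\in\mathcal F_{j+1}$.

By (2), each event in the union has probability at most $e^{\tau_j+\|w\|^2/2}\,\mathbb P[D^j]$. Using (14), we get
$$\mathbb P[E_{j+1}]\le e^{3\kappa_j/2+\tau_j}\,\mathbb P[D_N]\le e^{H_{j+1}}\,\mathbb P[D_N].$$

*Step 2: likely events inside $W_j$.* Let $T^j$ be the set of $\psi$ that satisfy (C2) and have $|\Pi_{W_{j+1}}\psi|\le2N^{-1/4}$ on $W_{j+1}(0.9)$.

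By (4), Lemma 6 and (P2), the following hold with $\mathbb P$-probability tending to 1:

* $|\xi_i|\le N^{-1/4}$ on $W_i(0.9)$ for all $i\le j_N+1$;
* $\varphi$ is $(h_*-\delta,2\theta)$-robust at every point of $W_0$;
* $\{\varphi\ge h_*+1/2\}$ contains no path from a point of $W_0$ to distance $L$.

Since $N^{-1/4}\le\theta$ and $\Pi_{W_{j+1}}\psi_j=\xi_{j+1}-\xi_j$, these properties imply $\psi_j\in T^j$ for all $j\le j_N$.

Let $G_j$ be the event that $\psi_j\in T^j+2\sqrt{H_j}\,\mathbb B$ and, if $j<j_N$, that $(\psi_j,w)\ge-\tau_j$ for all $w\in\mathcal W_j$. This event is independent of $\mathcal F_j$. By (5), its first condition fails with probability at most $e^{-2H_j}$. Its second condition fails with probability at most $e^{\kappa_j-\tau_j^2/(2\kappa_j)}\le e^{-2H_j}$. So (15) gives
$$\mathbb P_N[E_j\cap G_j^c]\le\frac{\mathbb P[E_j]\,\mathbb P[G_j^c]}{\mathbb P[D_N]}\le2e^{-H_j}\le2e^{-N^{1-\sigma}}.\tag{16}$$

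*Step 3: the iteration.* Let $G_*$ be the event that (11) holds and that $|\xi_0-f_*(\cdot/N)|\le\delta$ on $W_0(0.9)$. By Proposition 9, $\mathbb P_N[G_*^c]\le e^{-cN^{d-2}}$.

For $i<j_N$, on $G_i$, the definition of $T^i$ and (4) give
$$|\xi_{i+1}-\xi_i|\le2N^{-1/4}+C2^{id}\sqrt{\lambda_i}\qquad\text{on }W_{i+1}(0.9).$$
For small $\lambda_0$ and large $N$, these bounds add up to at most $\delta$. Thus, on $G_*\cap G_0\cap\dots\cap G_j$, the function $\xi_j$ satisfies (C1), and $\varphi$ is $j$-controlled.

Suppose in addition that $D_N$ occurs and $j<j_N$. Take $w$ from Lemma 10. Since $w\ge0$, we have $\varphi-w\in D_N$, and hence $\varphi-w\in D^j$. Since $\xi_j$ is harmonic on the support of $w$, we have $(\varphi,w)=(\psi_j,w)\ge-\tau_j$. So $E_{j+1}$ occurs.

Consequently, on $D_N\cap G_*\cap E_0$ there are two possibilities. If some $G_j$ fails, then $E_j\cap G_j^c$ occurs for the first such $j$. If none fails, then Lemma 11 applies. By (16),
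$$\mathbb P_N[A_N\leftrightarrow B(z,r_0N/2)]\le2e^{-cN^{d-2}}+2(j_N+1)e^{-N^{1-\sigma}}.$$
By compactness, a fixed finite number of such boxes covers $K_N$. Since $\sigma$ was arbitrary, Theorem 3 follows. ∎

## 8. Proof of Theorem 4

Put
$$V=\{y:\operatorname{dist}(y,\Gamma)>\varepsilon/2\},\qquad U=V_N,\qquad K=\{y\in Q\cap O:\operatorname{dist}(y,\Gamma)\ge\varepsilon/4\}.$$
The set $K$ is compact, because $\partial O\subset\Gamma$. Let $D'=\{A_N\not\leftrightarrow S_N\cup K_N\}$. By Theorem 3, for every $\sigma>0$ the total variation distance between $\mathbb P_N$ and $\mathbb P[\,\cdot\mid D']$ is eventually at most $\exp(-N^{1-\sigma})$.

The event $D'$ depends only on $\varphi|_{U^c}$. To see this, take a path from $A_N$ to $S_N\cup K_N$. Stop it at its first visit to $S_N\cup K_N$, and keep the part from its last visit to $A_N$ onwards. The first vertex of this part has a neighbour outside $A_N$, so it is not in $U$. If a later vertex were in $U$, its predecessor would already be in $K_N$, which is impossible.

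By the Markov property, if $\varphi'\sim\mathbb P[\,\cdot\mid D']$, then $\varphi'-\Pi_U\varphi'$ has its unconditioned law. Couple $\varphi^N$ and $\varphi'$ maximally. Let $\tilde\xi$ be independent of both, with the law of $\Pi_U\varphi$ under $\mathbb P$. Then
$$\tilde\varphi=\varphi'-\Pi_U\varphi'+\tilde\xi$$
has law $\mathbb P$. On the event $\{\varphi^N=\varphi'\}$,
$$\varphi^N-\tilde\varphi-f_*(\cdot/N)=\big(\Pi_U\varphi^N-f_*(\cdot/N)\big)-\tilde\xi.$$
By Proposition 9(i) and (9), outside an event of probability $e^{-cN^{d-2}}$, both terms on the right are at most $\delta/2$ in absolute value at all $x$ with $\operatorname{dist}(x/N,\Gamma)\ge\varepsilon$. This proves the theorem. ∎

**Remark.** One cannot take $\varepsilon=0$ for all regular sets. Let $A$ be the union of $\{0\}$ and a closed ball not containing $0$. Then $A$ is regular and $\alpha-f_*(0)<h_*$. Suppose the coupling held on all of $\mathbb Z^d$. For small $s>0$, the set $\{\varphi^N\ge\alpha\}$ would then connect $0$ to distance $sN$ with probability bounded away from zero. This contradicts Theorem 3.
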